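# Kneading Theory and Maximal Entropy for Arbitrary Systems of Monotone Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a dichotomy for finite systems of continuous strictly monotone functions on the real line, with arbitrary overlaps and no assumption on the critical orbits. Either some ergodic measure of maximal entropy branches at the full rate in both directions of time, or the main theorems of Milnor–Thurston, Parry and Hofbauer extend to the system. The second case is generic among systems of positive entropy. We also answer a question of Buzzi by constructing a piecewise monotone map with $N$ pieces and more than $N-1$ ergodic measures of maximal entropy.

## 1. Introduction

Three results underlie the theory of piecewise monotone interval maps of positive entropy. The entropy is read from the kneading matrix [MT], there is a linearizing measure [Pa, MT], and there are finitely many ergodic measures of maximal entropy [Ho]. Araujo and Zamudio Espinosa [AZ] suggested that monotonicity alone accounts for much of kneading theory. They considered *systems* $\mathcal F=\{f_a:I_a\to\mathbb R\}_{a\in A}$, that is, finite families of continuous strictly monotone functions on compact intervals. Let $\ell(m)$ count the compositions of length $m$ whose domain has interior, and put
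$$s=\lim_{m\to\infty}\ell(m)^{1/m},\qquad L(t)=\sum_{m\ge1}\ell(m)t^{m-1}.$$
They extended the first two results under the hypothesis $s>s_0$, where $s_0$ measures the growth of the critical orbits. When domains overlap, a single orbit may branch as fast as the whole system, and this hypothesis can fail.

Our aim is to find out what remains true for all systems. Consider an invariant probability $\mu$ on the space of two-sided orbits $x_{k+1}=f_{a_k}(x_k)$; endpoints are treated in Section 2. The maximal entropy of such a measure is $\log s$. Define
$$H_+(\mu)=H_\mu(a_0\mid x_0),\qquad H_-(\mu)=H_\mu(a_0\mid x_1),\qquad \log s_*=\max_\mu\min\{H_+(\mu),H_-(\mu)\}.$$
We call $s_*$ the *balanced growth number*. For an interval map $H_+=0$, so $s_*=1$. An ergodic measure of maximal entropy is *balanced* if $H_+=H_-=\log s$.

Write $\mathcal F^{-1}=\{f_a^{-1}\}$. Let $N(t)$ be the square kneading matrix of [AZ], recalled in Section 4, whose determinant is the kneading determinant.

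**Theorem 1.1.** *Let $\mathcal F$ be any system with $s\geq1$. Then $L(t)$ and $N(t)$ extend meromorphically to $|t|<1/s_*$. We have $s_*\le s$, with equality if and only if there is a balanced measure of maximal entropy. If there is none, then:*

1. *There are finitely many ergodic measures of maximal entropy. Up to a period, each is Bernoulli and has exponential decay of correlations for Hölder functions of the symbols $(a_k)$.*
2. *$L$ has a pole at $1/s$.*
3. *For at least one of $\mathcal F$ and $\mathcal F^{-1}$, the matrix $N(t)^{-1}$ has a pole at $1/s$ and none in $|t|<1/s$, and there is a non-atomic Borel probability $\Lambda$ on $\mathbb R$ with*
$$\Lambda(J)=\tfrac1s\sum_{a}\Lambda(f_a(J))\quad\text{for all Borel sets }J.$$

Thus $s>s_*$ takes the place of positive entropy. We show that $s_*\le\sqrt s$ on an open and dense set of systems, so conclusions (1)–(3) hold generically when $s>1$.

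The unbalanced measures can be described even when $s=s_*$. Call $\mathcal F$ *strongly transitive* if the forward images of each non-degenerate interval in $\bigcup I_a$ cover $\bigcup I_a$ up to a countable set.

**Theorem 1.2.** *Every system has at most countably many unbalanced ergodic measures of maximal entropy, and each is Bernoulli up to a period. If $\mathcal F$ and $\mathcal F^{-1}$ are strongly transitive, there are at most two.*

Both the number two and the radius $1/s_*$ are optimal. We do not classify balanced measures; there can be infinitely many.

Our last result concerns the number of measures in the classical case. For a piecewise monotone map with $N$ pieces and positive entropy, Buzzi [Bu1] proved the bound $4(N-1)$. He asked whether $N-1$ is also a bound [Bu3, Question 8]. It is not.

**Theorem 1.3.** *For every $k\geq1$ there is a discontinuous piecewise affine interval map with $2k+3$ monotone pieces, positive entropy, and at least $3k$ ergodic measures of maximal entropy. It maps the boundary of the interval into itself.*

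Besides [AZ], the closest earlier works are those of Baladi and Ruelle [BR], Ruelle [Ru] and Gouëzel [Go] on transfer operators of families of interval homeomorphisms. Let $r_+$ and $r_-$ be the growth rates of the maximal numbers of forward and backward orbits of a point. For the unweighted operator on functions of bounded variation, their theory bounds the essential spectral radius by $r_-$. This gives a gap for $\mathcal F$ or $\mathcal F^{-1}$ when $r_+\ne r_-$, a condition that implies $s>s_*$ (Remark 4.3). It gives none when $r_+=r_-$, as happens for every system equal to its inverse and every family of circle homeomorphisms. Theorem 4.1 reaches these cases by using $p$-variation.

The hypothesis $s>s_0$ is a form of Buzzi's quasi-finite type condition [Bu2]. It neither implies nor follows from $s>s_*$. Our dichotomy is in the spirit of those of Malicet for random circle homeomorphisms [Ma] and of Rodriguez Hertz, Rodriguez Hertz, Tahzibi and Ures for partially hyperbolic diffeomorphisms [RRTU].

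Section 2 fixes notation, and Section 3 proves the inequality on which Theorem 1.1 rests. Section 4 treats the kneading matrix and the linearizing measure, and Section 5 the measures of maximal entropy. Section 6 contains examples, an application to random maps, and the proof of Theorem 1.3.

## 2. Basic definitions

We assume that $\ell(m)\geq1$ for all $m$; otherwise we set $s=s_*=0$. The endpoints of the $I_a$ are the *turning points*. For $w=a_1\cdots a_m$ put $f_w=f_{a_m}\circ\cdots\circ f_{a_1}$. The notation $f_w(J)$ means $f_w(J\cap\operatorname{Dom}f_w)$.

**The split line.** Fix a compact interval $I$ with rational endpoints whose interior contains all domains and images. Let $\mathcal Z$ be the smallest set that contains $I\cap\mathbb Q$ and the turning points and is invariant under all $f_a^{\pm1}$. Replace each $z\in\mathcal Z$ by two *twins* $z^-<z^+$, discarding the outer copies of the endpoints of $I$. With the order topology we obtain a Cantor set $K$. The twin of $y$ is denoted by $\bar y$.

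A *basic interval* is a clopen set $[y^+,z^-]$ with $y<z$ in $\mathcal Z$. Its *ends* are $y^+$ and $z^-$. Each $f_a$ induces a monotone homeomorphism between basic intervals. From now on, $\operatorname{Dom}w$ and $\operatorname{Im}w$ denote the domain and image of $f_w$ in $K$. They are basic intervals or empty. We call $w$ *admissible* if they are non-empty, so $\ell(m)$ counts the admissible words of length $m$.

**Refined words.** A *partition* is a finite partition $\mathcal P$ of $K$ into basic intervals. Its alphabet $A_{\mathcal P}$ consists of the triples $b=(B,a,B')$ with $B,B'\in\mathcal P$ and $B\cap f_a^{-1}B'\neq\emptyset$. The map $f_b$ is the restriction of $f_a$ to this set. Words over $A_{\mathcal P}$ are called *refined*.

An admissible word $w$ of length $m$ has at most $(m+1)|\mathcal P|$ admissible refinements, since the cut points of $\mathcal P$ divide $\operatorname{Dom}w$ at $m+1$ times. A point of $\operatorname{Dom}w$, or of $\operatorname{Im}w$, selects exactly one refinement.

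**Orbit space.** Let
$$\Omega=\{(x_k,a_k)_{k\in\mathbb Z}:\ x_k\in\operatorname{Dom}a_k,\ x_{k+1}=f_{a_k}(x_k)\},$$
and let $\mathcal M$ be the compact convex set of its shift-invariant probabilities. A partition gives symbols $b_k=(\mathcal P(x_k),a_k,\mathcal P(x_{k+1}))$. By the bound on refinements, the processes $(a_k)$ and $(b_k)$ have the same entropy for every $\mathcal P$. This common value is therefore the entropy $h(\mu)$.

The projection of $\Omega$ to $A^{\mathbb Z}$ consists of the sequences all of whose subwords are admissible. This subshift has entropy $\log s$, so $\max_{\mathcal M}h=\log s$. Forgetting the past and gluing twins gives the skew product of [AZ, Section 5] over infinite words. Our bounds on the number of maximal measures therefore pass to the subshift and to that skew product.

**Kernels.** A *kernel* is a strictly positive function $\pi$ on $\mathcal P\times A$ with $\sum_a\pi(B,a)=1$ for all $B$. Given a forward kernel $\pi$ and a backward kernel $\kappa$, set
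$$\pi(B,a,B')=\pi(B,a),\qquad \kappa(B,a,B')=\kappa(B',a),$$
and extend both multiplicatively to refined words. By induction on $m$, for all $x,y\in K$,
$$\sum_{|w|=m,\ x\in\operatorname{Dom}w}\pi(w)\le1,\qquad \sum_{|w|=m,\ y\in\operatorname{Im}w}\kappa(w)\le1.\tag{2.1}$$
By Gibbs' inequality,
$$\begin{aligned}H_+^{\mathcal P}(\mu)&:=H_\mu(a_0\mid\mathcal P(x_0))=\inf_\pi\int-\log\pi(b_0)\,d\mu,\\ H_-^{\mathcal P}(\mu)&:=H_\mu(a_0\mid\mathcal P(x_1))=\inf_\kappa\int-\log\kappa(b_0)\,d\mu.\end{aligned}\tag{2.2}$$
These functions are continuous and concave on $\mathcal M$. They decrease to $H_\pm$ along any refining sequence of partitions that separates points. Hence $H_\pm$ are concave and upper semicontinuous, and the maximum defining $s_*$ is attained. Passing to $\mathcal F^{-1}$ reverses time, exchanges $H_+$ and $H_-$, and preserves $s$ and $s_*$.

## 3. The balanced growth number

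We first relate $s_*$ to balanced measures.

**Lemma 3.1.** *We have $H_\pm\le\log s$ on $\mathcal M$. Moreover, $s_*=s$ if and only if there is a balanced measure of maximal entropy.*

*Proof.* Given $\mu$, let $\hat\mu\in\mathcal M$ be the stationary Markov chain with the same law of $(x_0,a_0)$, in which $a_k$ depends on the past only through $x_k$. The Markov property gives
$$H_+(\mu)=H_{\hat\mu}(a_0\mid x_0,a_{-1},a_{-2},\dots),\qquad H_-(\mu)=H_{\hat\mu}(a_0\mid x_1,a_1,a_2,\dots).$$
Both are at most $h(\hat\mu)\le\log s$.

The two conditioning $\sigma$-algebras are the whole past and the whole future, so they contain the invariant sets modulo $\hat\mu$. Hence $H_\pm(\mu)$ is at most the average of $H_\pm(\nu)$ over the ergodic components $\nu$ of $\hat\mu$. If $H_+(\mu)=H_-(\mu)=\log s$, almost every component satisfies $H_+(\nu)=H_-(\nu)=h(\nu)=\log s$. The converse is immediate. ∎

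For positive weights $g=(g_a)$ and $0<\alpha<1$, define
$$\log R_\alpha(g)=\max_{\mu\in\mathcal M}\Big[(1-\alpha)H_+(\mu)+\alpha H_-(\mu)+\int\log g_{a_0}\,d\mu\Big].$$
We extend $g$ multiplicatively to words.

**Lemma 3.2.** $\inf_{0<\alpha<1}R_\alpha(1)=s_*$.

*Proof.* Clearly $R_\alpha(1)\ge s_*$. The pairs $(u,v)$ with $u\le H_+(\mu)$ and $v\le H_-(\mu)$ for some $\mu$ form a convex set. It misses the open quadrant $(\log s_*,\infty)^2$. A separating line gives $\alpha\in[0,1]$ such that $(1-\alpha)H_++\alpha H_-\le\log s_*$ on $\mathcal M$. Since $H_\pm$ are bounded, we may approximate $\alpha$ from within $(0,1)$. ∎

The next proposition turns this bound on measures into a bound on each individual word. Its use is modelled on Schur's test; related variational principles for spectral radii appear in [ABL].

**Proposition 3.3.** *If $\rho>R_\alpha(g)$, there are a partition $\mathcal P$, kernels $\pi,\kappa$ and a constant $C$ such that*
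$$(1-\alpha)H^{\mathcal P}_+(\mu)+\alpha H^{\mathcal P}_-(\mu)+\int\log g_{a_0}\,d\mu<\log\rho\quad\text{for all }\mu\in\mathcal M,\tag{3.1}$$
*and every admissible refined word $w$ satisfies*
$$g(w)\le C\rho^{|w|}\,\pi(w)^{1-\alpha}\kappa(w)^{\alpha}.\tag{3.2}$$

*Proof.* Along a refining sequence of partitions that separates points, the sets of measures violating (3.1) are compact and decreasing, with empty intersection. One of them is therefore empty. Fix that partition and put
$$\psi=\log g-(1-\alpha)\log\pi-\alpha\log\kappa.$$
The integral $\int\psi(b_0)\,d\mu$ is continuous and affine in $\mu$, and continuous and convex in $(\pi,\kappa)$. Since $\mathcal M$ is compact, the minimax theorem and (2.2) give kernels with $\max_\mu\int\psi(b_0)\,d\mu<\log\rho$.

Suppose that arbitrarily long admissible refined words have $\psi$-average at least $\log\rho$. Choose an orbit segment for each, and repeat it periodically in $(K\times A)^{\mathbb Z}$. The relation $x_{k+1}=f_{a_k}(x_k)$ fails at most once per period. A limit of the periodic measures therefore lies in $\mathcal M$, and it satisfies $\int\psi(b_0)\,d\mu\ge\log\rho$. This is a contradiction. So (3.2) holds with $C=1$ for long words, and a larger $C$ covers the others. ∎

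Take $g=1$ and $\rho>s_*$, and choose $\alpha$ by Lemma 3.2. For every set $W$ of admissible refined words of length $m$, Hölder's inequality gives
$$|W|\le C\rho^m\,\pi(W)^{1-\alpha}\kappa(W)^\alpha,\tag{3.3}$$
where $\pi(W)$ and $\kappa(W)$ denote sums over $W$. In particular, by (2.1),
$$\#\{w\in A^m:f_w(x)=y\}\le C\rho^m\quad\text{for all }x,y\in K.\tag{3.4}$$

## 4. Transfer operators, kneading matrix and linearization

For $1<p<\infty$ and an interval $J\subset K$, let
$$v_p(\varphi;J)=\sup\Big(\sum_i|\varphi(y_i)-\varphi(y_{i-1})|^p\Big)^{1/p},$$
where the supremum is over finite increasing sequences in $J$. Let $V_p$ be the Banach space with norm $\sup|\varphi|+v_p(\varphi;K)$. For non-zero complex weights $g$, the operator
$$M_g\varphi(x)=\sum_{a:\ x\in\operatorname{Dom}a}g_a\,\varphi(f_ax)$$
is bounded on $V_p$.

**Theorem 4.1.** *The essential spectral radius of $M_g$ on $V_p$ is at most $R_{1/p}(|g|)$.*

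*Proof.* Apply Proposition 3.3 to $|g|$, with $\alpha=1/p$ and $\rho>R_\alpha(|g|)$. Fix $m$. Choose a partition $\mathcal Q$ such that the domain of each refined word of length $m$ is a union of its elements. Let $\Pi\varphi$ be the function equal to $\varphi(\min J)$ on each $J\in\mathcal Q$. Put
$$\chi=(1-\Pi)M_g^m\varphi,\qquad v_J=v_p(M_g^m\varphi;J).$$

On $J$, both $|\chi|$ and the $p$-variation of $\chi$ are at most $v_J$. An increasing sequence enters and leaves each $J$ at most once. Hence $v_p(\chi;K)^p\le(1+2^p)\sum_Jv_J^p$, and
$$\|\chi\|\le4\Big(\sum_Jv_J^p\Big)^{1/p}.$$
By monotonicity, $v_J\le\sum_w|g(w)|\,v_p(\varphi;f_wJ)$. Here $w$ ranges over the refined words of length $m$ whose domain contains $J$. By (3.2), Hölder's inequality and the first half of (2.1),
$$\sum_Jv_J^p\le(C\rho^m)^p\sum_{J,w}\kappa(w)\,v_p(\varphi;f_wJ)^p.\tag{4.1}$$

The function $V(y)=v_p(\varphi;[\min K,y])^p$ is non-decreasing, and $v_p(\varphi;[y,y'])^p\le V(y')-V(y)$. List the ends of all the intervals $f_wJ$ in increasing order, and split each difference of $V$ into consecutive increments. The second half of (2.1) gives $\sum_{J,w}\kappa(w)\mathbf 1_{f_wJ}\le1$, so each increment receives total weight at most one. Thus the last sum in (4.1) is at most $v_p(\varphi;K)^p$.

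It follows that $M_g^m$ is within $4C\rho^m$ of the finite rank operator $\Pi M_g^m$. Since $C$ does not depend on $m$, the theorem follows. ∎

By Lemma 3.2, whenever $|g_a|=1$ for all $a$, the series
$$\sum_{m\ge0}t^m(M_g^m\mathbf 1_J)(x)\quad\text{extends meromorphically to }|t|<1/s_*\tag{4.2}$$
for every basic interval $J$ and every $x\in K$.

We now recall the kneading matrix of [AZ]. Let $c_1<\dots<c_{l+1}$ be the turning points. Put $P_j=[c_j^+,c_{j+1}^-]$ for $j\le l$, and $P_{l+1}=[c_{l+1}^+,\max K]$. Let $\sigma_a=\pm1$ be the orientation of $f_a$. Then
$$N_{ij}(t)=\sum_{m\geq0}t^m\big[(M_\sigma^m\mathbf 1_{P_j})(c_i^+)-(M_\sigma^m\mathbf 1_{P_j})(c_i^-)\big],\qquad1\le i,j\le l+1.$$
By (4.2), $N$ is meromorphic in $|t|<1/s_*$. So is $N^{-1}$, because $\det N(0)=1$. Applying (4.2) to $\mathcal F$ and to $\mathcal F^{-1}$ gives the same conclusion for
$$G^+_x(t)=\sum_{w:\ x\in\operatorname{Dom}w}t^{|w|},\qquad G^-_y(t)=\sum_{w:\ y\in\operatorname{Im}w}t^{|w|}.$$
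These sums run over words in $A$, including the empty word.

**Proposition 4.2.** *$L$ extends meromorphically to $|t|<1/s_*$.*

*Proof.* As in [MT, AZ], we count ends of domains. Let $y$ be one of the two ends of $\operatorname{Dom}w$, where $w$ is admissible and non-empty. Write $w=uav$, where $u$ is the longest prefix with $\bar y\in\operatorname{Dom}u$. Then $e=f_u(y)$ is an end of $\operatorname{Dom}a$, both $e$ and $\bar e$ lie in $\operatorname{Im}u$, and $f_a(e)\in\operatorname{Dom}v$. Conversely, any such data determine a pair $(w,y)$. Therefore
$$2L=\sum_a\ \sum_{e\text{ end of }\operatorname{Dom}a}E_e\,G^+_{f_a(e)},\qquad E_e=\sum_{u:\ e,\bar e\in\operatorname{Im}u}t^{|u|}.\tag{4.3}$$

If $e\in\operatorname{Im}u$ and $\bar e\notin\operatorname{Im}u$, write $u=u'a'u''$, where $u''$ is the longest suffix whose image contains $\bar e$. The same reasoning gives
$$G_e^--E_e=t\sum_{a'}\ \sum_{e'\text{ end of }\operatorname{Im}a'}G^-_{f_{a'}^{-1}(e')}\sum_{\substack{u'':\ f_{u''}(e')=e\\ \bar e\in\operatorname{Im}u''}}t^{|u''|}.$$
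The innermost series converges in $|t|<1/s_*$ by (3.4). Hence $E_e$ and $L$ are meromorphic there. ∎

**Remark 4.3.** Let $r_+=\lim_m\big(\max_x\#\{w\in A^m:x\in\operatorname{Dom}w\}\big)^{1/m}$, and define $r_-$ using images. Formula (4.3) gives $s=\max(r_+,r_-)$. On the other hand, $mH_+(\mu)=H_{\hat\mu}(a_0\cdots a_{m-1}\mid x_0)$, so $H_+\le\log r_+$. Likewise $H_-\le\log r_-$. Hence $s_*\le\min(r_+,r_-)$.

*Proof of items (2) and (3) of Theorem 1.1.* Assume $s>s_*$. The series $L$ has non-negative coefficients and radius of convergence $1/s$. By Pringsheim's theorem it is singular at $1/s$, and by Proposition 4.2 the singularity is a pole.

All the series $G^\pm$ converge in $|t|<1/s$. By (4.3), one of the $G^-_e$ or $G^+_{f_a(e)}$ has radius exactly $1/s$. The second possibility is the first one for $\mathcal F^{-1}$. We may therefore assume that $G^-_e$ has a pole at $1/s$, where $e$ lies over a turning point.

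Let $\gamma_i(t)$ count the admissible orbit segments that end at $c_i$ and meet no turning point earlier. We use two facts from the proof of [AZ, Theorem 4.8], neither of which requires $s>s_0$. The last row of $N^{-1}$ is $(\gamma_1,\dots,\gamma_{l+1})$, and $N^{-1}$ is holomorphic in $|t|<1/s$.

Cut each orbit counted by $G^-_e$ at its first visit to a turning point. By (3.4), $G^-_e$ is bounded coefficientwise by $\sum_i\gamma_i$ times a series converging in $|t|<1/s_*$. So some $\gamma_i$ has radius of convergence $1/s$. By Pringsheim's theorem again, $N^{-1}$ has a pole at $1/s$.

For the measure we use Patterson's construction. For $0<t<1/s$ put
$$\Lambda_t=\frac1{G^-_e(t)}\sum_{u:\ e\in\operatorname{Im}u}t^{|u|}\delta_{f_u^{-1}(e)}.$$
Then $\Lambda_t(J)=\mathbf 1_J(e)/G^-_e(t)+t\sum_a\Lambda_t(f_aJ)$. As $t\uparrow1/s$ we have $G^-_e(t)\to\infty$. Any weak limit $\Lambda$ therefore satisfies the required equation on clopen sets, and hence on Borel sets.

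Take $s_*<\rho<s$ and iterate the equation. By (3.2), Hölder's inequality and (2.1), summing over refined words of length $m$ defined at $x$,
$$s^m\Lambda\{x\}=\sum_w\Lambda\{f_wx\}\le C\rho^m\Big(\sum_w\kappa(w)\Lambda\{f_wx\}^{1/\alpha}\Big)^\alpha\le C\rho^m\Big(\sum_y\Lambda\{y\}\Big)^\alpha\le C\rho^m.$$
Thus $\Lambda$ has no atoms. Gluing the twins changes only a countable set, and gives the measure on $\mathbb R$. ∎

**Remark 4.4.** The distribution function of $\Lambda$ semiconjugates each $f_a$ to a weakly monotone $s$-Lipschitz function $\tilde f_a$ on a possibly degenerate subinterval of $[0,1]$. The equation for $\Lambda$ says that $\sum_a|\tilde f_a'|=s$ almost everywhere, the sum being over the branches defined at the point. This is the constant slope model for overlapping domains.

## 5. The measures of maximal entropy

We use Hofbauer's diagram [Ho], and we adapt Buzzi's idea of counting the words that shorten an image [Bu2]. Here those words may have full entropy, so they must be weighted by kernels. We also need one diagram for each direction of time.

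### 5.1. The diagram

Fix a partition $\mathcal P$. The vertices of the diagram $\mathcal D$ are the intervals $\operatorname{Im}w$, where $w$ is an admissible refined word. There is an arrow labelled $b$ from $U$ to $f_b(U)$ whenever this set is non-empty. The *depth* of $U$ is the least length of a word with image $U$. Only finitely many vertices have a given depth.

A path is determined by its first vertex and its label. Hence the loops at any vertex grow at rate at most $s$.

We recall Gurevich's theorem [Gu]. Suppose that the loops of an irreducible countable graph grow at rate $\lambda<\infty$. Then its shift has no invariant probability of entropy greater than $\log\lambda$, and at most one of entropy $\log\lambda$. That measure is Markov: an arrow $U\to U'$ has probability $r(U')/(\lambda r(U))$ for a positive vector $r$. A stationary irreducible Markov chain is isomorphic to the product of a Bernoulli shift and a finite cycle [FO, ASS].

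Call an ergodic measure $\mu$ *$\mathcal P$-expanding* if $h(\mu)>H_+^{\mathcal P}(\mu)$.

**Lemma 5.1.** *Let $\mu$ be $\mathcal P$-expanding. The law of $x_0$ has no atoms, and almost surely:*

(a) *$\bigcap_m\operatorname{Dom}(b_0\cdots b_{m-1})=\{x_0\}$;*

(b) *$\operatorname{Im}(b_{-m}\cdots b_{-1})$ is constant for large $m$.*

*Proof.* By (2.2), choose $\pi$ and $\delta>0$ with $\int-\log\pi(b_0)\,d\mu<h(\mu)-2\delta$. Apply the theorems of Birkhoff and Shannon–McMillan–Breiman. Almost surely, for large $m$, both $w=b_0\cdots b_{m-1}$ and $w=b_{-m}\cdots b_{-1}$ satisfy $\mu[w]\le e^{-\delta m}\pi(w)$.

Fix $y\in K$. By (2.1), the words of length $m$ that satisfy this inequality and have $y$ in their domain have total probability at most $e^{-\delta m}$. By Borel–Cantelli, almost surely $y$ belongs to only finitely many of the domains of these two sequences of words. In particular $x_0\neq y$ almost surely.

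This holds simultaneously for the countably many points $z^\pm$. Every interval of $K$ with more than one point contains such a point, which proves (a).

If $\operatorname{Im}(bw)$ is non-empty and differs from $\operatorname{Im}w$, then $\operatorname{Dom}w$ meets $\operatorname{Im}b$ without being contained in it. So $\operatorname{Dom}w$ contains an end of $\operatorname{Im}b$. There are finitely many such ends, which proves (b). ∎

Let $U_k$ be the eventual value of $\operatorname{Im}(b_{k-m}\cdots b_{k-1})$. Then $x_k\in U_k$ and $U_{k+1}=f_{b_k}(U_k)$. Thus $\mu$ *lifts* to an ergodic measure on the paths of $\mathcal D$, and this measure is carried by one irreducible component. By (a), the lift is isomorphic to $\mu$, and distinct measures have distinct lifts. Gurevich's theorem now gives the following.

**Corollary 5.2.** *Each irreducible component of $\mathcal D$ carries the lift of at most one $\mathcal P$-expanding measure of maximal entropy. If it carries one, its loops grow at rate $s$, and the measure is Bernoulli up to a period.*

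*Proof of Theorem 1.2.* An unbalanced ergodic measure of maximal entropy has $H_+<\log s$ or $H_-<\log s$. By time reversal it suffices to treat the first case. Such a measure is $\mathcal P$-expanding for all sufficiently fine $\mathcal P$. There are countably many partitions and components, so Corollary 5.2 gives the first assertion.

Now assume that $\mathcal F$ is strongly transitive, and let $\mu_1,\mu_2$ be two such measures. Choose one partition for both, and let $\mathcal C_1,\mathcal C_2$ be their components. Take $U\in\mathcal C_1$; it meets the domain of some branch. By transitivity and the absence of atoms, $\mu_2$-almost surely $x_0$ lies in a vertex $U'$ that can be reached from $U$.

By Lemma 5.1(a), for large $m$ the word $w=b_0\cdots b_{m-1}$ satisfies $\operatorname{Dom}w\subset U'\cap U_0$. Hence
$$f_w(U')=\operatorname{Im}w=f_w(U_0)=U_m\in\mathcal C_2.$$
So there is a path from $\mathcal C_1$ to $\mathcal C_2$, and by symmetry there is one back. The components coincide, and $\mu_1=\mu_2$. The same argument for $\mathcal F^{-1}$ allows at most one further measure. ∎

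### 5.2. Finiteness and mixing

Assume $s_*<\rho<\rho_1<s$. Fix $\alpha,\mathcal P,\pi,\kappa$ as in Proposition 3.3, for $g=1$ and this $\rho$.

**Lemma 5.3.** *There are $k$ and $C_1$ with the following property. For any vertices $U,U'$, at most $C_1\rho_1^m$ paths of length $m$ from $U$ to $U'$ have all their intermediate vertices at depth greater than $k$.*

*Proof.* Let $W$ be the set of labels of these paths. Each $w\in W$ has $U'\subset\operatorname{Im}w$, so $\kappa(W)\le1$ by (2.1).

To bound $\pi(W)$, let $\mathcal E$ consist of the ends of $U$ and of all the intervals $\operatorname{Im}b$. It has at most $n=2|A_{\mathcal P}|+2$ elements. Consider a path $U=U_0,\dots,U_m=U'$ as in the statement, with label $b_1\cdots b_m$. For $k\le j<m$ we have
$$\operatorname{Im}(b_{j-k+1}\cdots b_j)\supset\dots\supset\operatorname{Im}(b_1\cdots b_j)\supset U_j.$$
One inclusion is strict, because $U_j$ has depth greater than $k$. As in Lemma 5.1(b), some suffix of $b_1\cdots b_j$ of length at least $k$ then has a domain that meets $\mathcal E$.

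Start with $j=m-1$, remove this suffix, and repeat. We obtain
$$w=u\,v_1\cdots v_q\,b_m,\qquad |u|<k,\quad|v_i|\ge k,\quad\operatorname{Dom}v_i\cap\mathcal E\ne\emptyset.$$
Once the lengths are fixed, there are at most $|A_{\mathcal P}|^k$ choices of $(u,b_m)$. By (2.1), the choices of each $v_i$ have total $\pi$-weight at most $n$. Therefore
$$\pi(W)\le|A_{\mathcal P}|^k\sum_{q\le m/k}\binom mqn^q\le|A_{\mathcal P}|^k(3kn)^{m/k}.$$
Choose $k$ with $\rho\,(3kn)^{1/k}\le\rho_1$ and apply (3.3). ∎

*Proof of item (1) of Theorem 1.1.* By (3.1), an ergodic measure of entropy $\log s$ is $\mathcal P$-expanding for $\mathcal F$ or for $\mathcal F^{-1}$. Time reversal replaces $(\alpha,\pi,\kappa)$ by $(1-\alpha,\kappa,\pi)$, so it suffices to treat the first case.

Let $\mathcal D_k$ be the finite set of vertices of depth at most $k$. By Lemma 5.3, the loops of a component that avoids $\mathcal D_k$ grow at rate at most $\rho_1<s$. By Corollary 5.2, there are at most $|\mathcal D_k|$ measures of the type considered.

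Take the Markov chain of one of them, started in $\mathcal D_k$. Its first return to $\mathcal D_k$ occurs at time $m$ with probability at most
$$|\mathcal D_k|\,C_1(\rho_1/s)^m\max_{U,U'}\frac{r(U')}{r(U)},$$
where $U,U'$ range over the vertices of its component in $\mathcal D_k$. The induced chain on these vertices is finite and irreducible. Hence the return time to a single vertex has an exponential moment.

Let $d$ be the period. On each cyclic class, the $d$-step chain is then geometrically ergodic, with a constant integrable for the stationary law [MeT, Theorem 15.0.1]. Approximating Hölder functions by functions of finitely many symbols gives exponential decay of correlations.

Together with Lemma 3.1 and Section 4, this completes the proof of Theorem 1.1. ∎

## 6. Examples and applications

### 6.1. Generic systems

Give the space of systems indexed by $A$ the topology of Hausdorff distance between graphs.

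**Proposition 6.1.** *On an open and dense set of systems, $s_*\le\sqrt s$.*

*Proof.* Consider the systems for which there are pairwise disjoint open sets $V_a,W_a$, $a\in A$, with
$$\operatorname{graph}f_a\subset(V_a\times\mathbb R)\cup(\mathbb R\times W_a).$$
This condition is open. To see that it is dense, approximate the graphs by monotone staircases. We may take the abscissae of all vertical steps and the heights of all horizontal steps to be pairwise distinct numbers. Take small disjoint neighbourhoods of these numbers, and tilt the steps slightly.

Put $V=\bigcup V_a$, and identify points of $K$ with their projections. If $x_0\notin V$, then $x_1\in W_{a_0}$, and so $x_1\notin V$. For $\mu\in\mathcal M$, the events $\{x_0\notin V\}$ and $\{x_1\notin V\}$ therefore coincide almost surely. Let $q$ be the probability of this invariant event.

On the event, $x_1$ determines $a_0$. On its complement $x_0\in V_{a_0}$, so $x_0$ determines $a_0$. Applying Lemma 3.1 to the two conditional measures gives $H_+(\mu)\le q\log s$ and $H_-(\mu)\le(1-q)\log s$. ∎

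### 6.2. Sharpness

Let $\mathcal F$ consist of $x/2$ and $(x+1)/2$ on $[0,1]$, together with their inverses. It is strongly transitive and equal to its inverse. Its subshift is the Dyck shift on two pairs of brackets, which has two ergodic measures of maximal entropy [Kr]. Each point of $[0^+,1^-]$ lies in three domains and three images, and
$$s=s_0=r_+=r_-=3.$$
So neither $s>s_0$ nor $r_+\neq r_-$ holds.

If $q$ is the probability that $a_0$ is a contraction, Gibbs' inequality gives
$$H_+\le q\log4+(1-q)\log2,\qquad H_-\le q\log2+(1-q)\log4.$$
Hence $s_*\le\sqrt8<3$. Theorem 1.1 applies, and the bound in Theorem 1.2 is attained.

The well-bracketed words have generating function $Q=(1-\sqrt{1-8t^2})/(4t^2)$. An admissible word reduces to closing brackets followed by opening ones, so
$$1+tL(t)=\frac{Q}{(1-2tQ)^2}.$$
This has a branch point at $1/\sqrt8$. Thus $s_*=\sqrt8$, and the disc in Theorem 1.1 cannot be enlarged.

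The example also explains why item (3) concerns $N^{-1}$ rather than $\det N$. Let $\varepsilon_j=\pm1$ record the $j$-th binary digit. Then $M_1\varepsilon_1=\varepsilon_2$ and $M_1\varepsilon_j=2\varepsilon_{j-1}+\varepsilon_{j+1}$ for $j\geq2$. Hence $\sum_mt^mM_1^m\varepsilon_1=\sum_jQ(tQ)^{j-1}\varepsilon_j$. Evaluating at $(1/2)^\pm$ gives
$$\det N=\frac1{1-3t}\cdot\frac{Q(1-2tQ)}{1-tQ}=\frac{Q^2}{(1-tQ)^2}.$$
This equals $9$ at $t=1/s$: a zero and a pole have cancelled.

The first alternative of the dichotomy is a real obstruction. List each branch of the Feigenbaum quadratic map twice, so that $s=2$. Every periodic orbit, combined with independent fair choices of copies, gives a balanced measure of maximal entropy. There are infinitely many such orbits.

Finally, the system $\{2x,3x\}$ on $[-1,1]$ from [AZ] has $s_0<s=s_*=2$, because of its common fixed point. Together with the Dyck system, this shows that the hypotheses $s>s_0$ and $s>s_*$ are independent.

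### 6.3. Random interval exchanges

Let $T_1,\dots,T_n$ be piecewise continuous, piecewise strictly monotone self-maps of an interval, each injective outside a finite set. Examples are generalized interval exchanges, and circle homeomorphisms cut at a point. Their branches form a system, and the $T_j$ induce continuous injections of the corresponding basic interval $K_0$. Fix probabilities $p_j>0$ and put $M\varphi=\sum_jp_j\,\varphi\circ T_j$.

In the absence of an invariant measure, local contraction was proved by Malicet for circle homeomorphisms [Ma], and by Malicet and Militon for locally monotone homeomorphisms of compact subsets of the line [MM]. Malicet also deduced finiteness of the ergodic stationary measures. We obtain a spectral gap.

**Corollary 6.2.** *Suppose that the $T_j$ have no common invariant probability on $K_0$. For $1<p<\infty$, the operator $M$ has essential spectral radius less than one on $V_p(K_0)$. Consequently there are finitely many ergodic stationary measures on $K_0$, and*
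$$M^m=\sum_\lambda\lambda^m\Pi_\lambda+O(\beta^m)$$
*in operator norm, for some $\beta<1$. The sum is over finitely many eigenvalues of modulus one, and the $\Pi_\lambda$ are finite rank projections.*

*Proof.* Give each branch of $T_j$ the weight $p_j$, and let $j_0$ be the index of the map containing the branch $a_0$. By injectivity, each of the pairs $(j_0,x_0)$ and $(j_0,x_1)$ determines $a_0$. Gibbs' inequality gives
$$H_\pm(\mu)+\int\log p_{j_0}\,d\mu\le0.$$
Equality in both would mean that $j_0$ has law $(p_j)$ and is independent of $x_0$, and also of $x_1$. The law of $x_0$ would then be invariant under every $T_j$, which is excluded. Since the maximum defining $R_{1/p}$ is attained, $R_{1/p}<1$, and Theorem 4.1 applies.

The operator $M$ does not increase the supremum norm. So it has no eigenvalue outside the unit disc and no Jordan block on the unit circle. Finally, distinct ergodic stationary measures are linearly independent fixed vectors of the dual operator. ∎

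### 6.4. Buzzi's question

The construction places $2k$ maximal measures near the discontinuities, and $k$ more on the orbits that avoid those neighbourhoods.

*Proof of Theorem 1.3.* Let $t\in(0,1)$ solve
$$t^6+t^7+t^{12}=1.$$
Then $t>0.87$, so $t^{13}>0.16>1-t$. Hence $u=(1-t)/t^{13}$ is less than one.

For $1\le i\le2k$, divide $[4i-4,4i]$ into four consecutive unit intervals $B_i,L_i,Z_i,R_i$. Put $c_i=4i-1-t\in Z_i$. Let $i\mapsto i'$ be the involution exchanging $2j-1$ and $2j$. Define $T$ on $[0,8k]$ by affine interpolation of the following values, with the single exception that $T(0^+)=0$:

| $x$ | $4i-4$ | $4i-3$ | $4i-2$ | $c_i^-$ | $c_i^+$ | $4i-1$ | $4i$ |
|---|---|---|---|---|---|---|---|
| $T(x)$ | $4i-7$ | $2-4i'$ | $1-4i'$ | $1-4i'-u$ | $4i-1$ | $4i-2$ | $4i-3$ |

Extend $T$ affinely to $[8k,8k+1]$ with $T(8k+1)=-40k-1$, and put
$$T(x)=x-8k\ \text{ on }[-32k,0),\qquad T(x)=-x-32k\ \text{ on }[-40k-1,-32k).$$
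This is a self-map of $[-40k-1,8k+1]$ that exchanges the endpoints. On $[0,8k+1]$ it is continuous and decreasing on each of the $2k+1$ intervals cut out by the $c_i$. So it has $2k+3$ monotone pieces. Note that $T^5(-z)=z$ for $0<z<8k$. We ignore countable sets, which are null for ergodic measures of positive entropy.

*The first $2k$ measures.* The part of $Z_i$ to the right of $c_i$ maps onto $Z_i$ with slope $-1/t$. The part to the left maps into $-R_{i'}$ with slope $-t^{-13}$, and then follows the isometries
$$-R_{i'}\xrightarrow{\,T^5\,}R_{i'}\xrightarrow{\,T\,}L_{i'}\xrightarrow{\,T\,}-Z_i\xrightarrow{\,T^5\,}Z_i.$$
Let $Y_i$ be the union of $Z_i$ and the twelve intermediate unit intervals. The sets $Y_i$ are forward invariant and have disjoint interiors.

Rescale the $j$-th intermediate interval to have length $t^{13-j}$. Then $T|_{Y_i}$ has constant absolute slope $1/t$. Its entropy is therefore $\log(1/t)$ [MZ], and it carries an ergodic measure of that entropy [Ho].

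*The other $k$ measures.* Every unit interval outside $\bigcup Y_i$ is mapped affinely onto a union of unit intervals. The remaining ergodic measures of positive entropy thus correspond to those of the resulting finite Markov graph.

The interval $B_i$ covers $B_l$ exactly when $l<i$, and it covers $-B_l$ exactly when $l\le i'$. The intervals $-L_l$ and their images lead into $\bigcup Y_i$. The two extreme unit intervals form an irreducible component consisting of one cycle of length two.

This leaves one irreducible component for each $1\le j\le k$, containing $B_{2j-1}$ and $B_{2j}$. It has three first-return loops at $B_{2j-1}$, with the lengths shown on the arrows:
$$B_{2j-1}\xrightarrow{6}B_{2j-1},\qquad B_{2j-1}\xrightarrow{6}B_{2j}\xrightarrow{1}B_{2j-1},\qquad B_{2j-1}\xrightarrow{6}B_{2j}\xrightarrow{6}B_{2j-1}.$$
By the choice of $t$, this component has entropy $\log(1/t)$, attained by its Parry measure.

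Hence $T$ has entropy $\log(1/t)>0$ and at least $2k+k$ ergodic measures of maximal entropy. ∎

For $k=3$ the map has nine pieces and at least nine such measures. In general, the largest possible number for $N$ pieces lies between $\frac32N-O(1)$ and $4(N-1)$. We do not know the optimal constant.
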